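\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coroll}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{definition}[prop]{Definition}
\newtheorem{example}[prop]{Example}

\newcommand{\pmat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\iprod}[2]{(#1|#2)}
\newcommand{\ads}{^{(*)}}
\newcommand{\jl}{\langle\lambda\rangle}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mdef}{\mathcal{D}}
\newcommand{\range}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp Hautus tests for null controllability\\
  and bounds for Riccati equations}
\author{Claude}
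\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
  \parbox{11cm}{\small \textbf{Abstract.}
    Hautus inequalities whose constants depend on the real part of the
    spectral parameter are studied for arbitrary $C_0$-semigroups on Hilbert
    spaces and unbounded control operators. Up to mild regularity assumptions,
    such an inequality is shown to force null controllability if and only if
    two explicit integrals converge. One of them bounds the control time, with
    an optimal constant. For analytic semigroups a potential theoretic
    refinement gives arbitrarily short times, a sharp M\"untz condition in the
    selfadjoint case, and a characterisation of null controllability that
    persists under perturbations. A priori bounds for solutions of Riccati
    equations are deduced.
  } \\[1.5ex]
  \parbox{11cm}{\small\textbf{Keywords.} Hautus test, null controllability,
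    minimal control time, Riccati equation, Hamiltonian operator matrix.
  } \\[1.5ex]
  \parbox{11cm}{\small\textbf{Mathematics Subject Classification.}
    Primary 93B05; Secondary 47N70, 47A62, 47D06.
  }
\end{center}

\section{Introduction}

The size of the solutions of the Riccati equation
\begin{equation}\label{eq:care}
  A^*X+XA-XBB^*X+C^*C=0
\end{equation}
is governed by controllability properties of the pair $(A,B)$. For matrices,
controllability is decided by the Hautus test \cite{hautus},
\begin{equation}\label{eq:FH}
  \ker(A^*-\lambda)\cap\ker B^*=\{0\},\qquad\lambda\in\C,
\end{equation}
and it confines all Hermitian solutions of \eqref{eq:care} between two extremal
ones \cite{lancaster-rodman}.

In infinite dimensions, conditions of this kind enter through the Hamiltonian
\[T=\pmat{A&-BB^*\\-C^*C&-A^*},\]
see \cite{langer-ran-rotten,tretter-wyss,wyss}. Wyss \cite{wyss} considers
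analytic semigroups and unbounded $B$ and $C$. If $A$ has a compact resolvent,
then \eqref{eq:FH} and its dual, imposed on the imaginary axis, make the
Hamiltonian dichotomous. Under approximate controllability its spectral
subspaces are the graphs of a nonnegative and a nonpositive solution. These
assumptions are qualitative. The boundedness of the nonnegative solution is
obtained from a compactness argument, and no estimate is given for the
nonpositive one, which is unbounded in general.

The property that yields a priori bounds for Riccati equations is \emph{null
controllability}, see \cite{daprato} and section~\ref{sec:ricc}. It is also the
relevant notion of controllability for dissipative partial differential
equations, and it does not follow from \eqref{eq:FH}. This leads to the question
which quantitative forms of \eqref{eq:FH} imply null controllability. We study
it for the inequalities
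\begin{equation}\label{eq:H}
  \|y\|^2\leq M(\Real\lambda)\,\|(A^*-\lambda)y\|^2
  +m(|\Real\lambda|)\,\|B^*y\|^2,\qquad y\in\mdef(A^*),\ \lambda\in\C.
\end{equation}

Russell and Weiss \cite{russell-weiss} introduced a test of this type, with
$M(\sigma)=c/\sigma^2$, and conjectured that for exponentially stable systems
it characterises exact observability of the dual pair. Jacob and Zwart
disproved the conjecture \cite{jacob-zwart04}, but showed that for normal
semigroups the test implies the dual of null controllability
\cite{jacob-zwart09}. Haak and Schwenninger \cite{haak-schwenninger} recently
obtained exact observability for bounded analytic semigroups with lower square
function estimates. For unitary groups the test on the imaginary axis is
equivalent to exact controllability \cite{burq-zworski,miller,zhou-yamamoto}.
The work closest to ours is that of Duyckaerts and Miller
\cite{duyckaerts-miller}. They give necessary resolvent conditions for null
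controllability of general semigroups, and sufficient ones for analytic normal
semigroups; in the selfadjoint case a logarithmic decay of $M$ is enough.
Frequency conditions for stabilisability are studied in
\cite{kunisch-wang-yu}, and a compactness-uniqueness approach to null
controllability is developed in \cite{olive}.

In this article $A$ is the generator of an arbitrary $C_0$-semigroup on a
Hilbert space, and $B^*$ is only required to be bounded on $\mdef(A^*)$.
Our main result, Theorem~\ref{theo:main}, states that if \eqref{eq:H} holds with
\begin{equation}\label{eq:int}
  \int_\R M(\sigma)\,d\sigma<\infty\qquad\text{and}\qquad
  \int_1^\infty\frac{\log m(\sigma)}{\sigma^2}\,d\sigma<\infty,
\end{equation}
then $(A,B)$ is null controllable in every time
\begin{equation}\label{eq:time}
  \tau>2\int_\R M(\sigma)\,d\sigma.
\end{equation}
Normality, analyticity, compactness and admissibility are not needed.
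The result is optimal in three respects. The factor $2$ in \eqref{eq:time}
cannot be lowered. Moreover, under mild regularity assumptions on $M$, the
divergence of either integral in \eqref{eq:int} allows for a contraction
semigroup and a bounded $B$ which satisfy \eqref{eq:H} and are not null
controllable in any time. So \eqref{eq:int} describes exactly which of the
tests \eqref{eq:H} are valid, see Theorem~\ref{theo:optimal}.

For analytic semigroups we let $M$ depend on $\Imag\lambda$ too. The condition
is then expressed by a logarithmic potential of $M$, and it yields null
controllability in every positive time (Theorem~\ref{theo:analytic}).
For selfadjoint $A$ and monotone $M$ the first condition in \eqref{eq:int}
relaxes to
\begin{equation}\label{eq:muentz}
  \int_1^\infty\frac{\sqrt{M(\sigma)}}{\sigma}\,d\sigma<\infty.
\end{equation}
This is sharp again. It replaces the logarithmic condition of
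\cite{duyckaerts-miller} by the exact threshold.

For a single system these tests are sufficient but not necessary. They become
necessary once null controllability is required to survive perturbations.
Let $A$ generate an analytic semigroup and let $\frac12<q<1$. We show in
Theorem~\ref{theo:robust} that the estimate
\[\|y\|\leq c\bigl((1+|\lambda|)^{-q}\|(A^*-\lambda)y\|+\|B^*y\|\bigr)\]
holds if and only if all systems obtained by small perturbations of $A$ of
order $q$ and small bounded perturbations of $B$ are null controllable in every
time. The equivalence fails for $q=\frac12$, but for selfadjoint $A$ it holds
for all $0<q<1$.

The plan of the article is the following. Section~\ref{sec:prel} fixes the
setting and turns \eqref{eq:H} into a family of scalar inequalities.
In section~\ref{sec:main} we prove the main theorem. The idea is that
$M(\sigma)$ essentially bounds the variance of a probability measure on
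$[0,\tau]$ whose mean travels from $0$ to $\tau$ as $\sigma$ runs through $\R$.
Optimality is shown in section~\ref{sec:opt}. Analytic semigroups and their
perturbations are treated in sections~\ref{sec:sect} and~\ref{sec:pert}.
Section~\ref{sec:ricc} contains the bounds for Riccati equations, including one
for the nonpositive solution from \cite{wyss}.

We write $\mdef$, $\range$ and $\varrho$ for domain, range and resolvent set,
and $L(V,W)$ for the bounded operators from $V$ to $W$. Hilbert spaces are
complex and separable, and $\iprod{\cdot}{\cdot}$ is linear in the first
argument. Area measure on $\C$ is denoted by $d^2\lambda$. The letter $c$ stands
for positive constants which may change from line to line.

\section{Preliminaries}\label{sec:prel}

Let $A$ generate a $C_0$-semigroup $e^{tA}$ on the Hilbert space $H$. We use the
scale of \cite[\S3]{wyss}. For $0\leq q\leq1$ let $H_q=\mdef((I+AA^*)^{q/2})$
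with norm $\|y\|_q=\|(I+AA^*)^{q/2}y\|$, and let $H_{-q}$ be its dual with
respect to the pivot space $H$. Then $H_1=\mdef(A^*)$, and $e^{tA}$ extends to a
$C_0$-semigroup on $H_{-1}$. Let $U$ be a Hilbert space and $B\in L(U,H_{-1})$,
so that $B^*\in L(H_1,U)$. The \emph{state} with initial value $x_0\in H$ and
input $u\in L^2(0,\tau;U)$ is the continuous $H_{-1}$-valued function
\[x(t)=e^{tA}x_0+\int_0^te^{(t-t')A}Bu(t')\,dt'.\]

\begin{definition}
  The pair $(A,B)$ is \emph{null controllable in time $\tau$} if for every
  $x_0\in H$ there is an input $u\in L^2(0,\tau;U)$ with $x(\tau)=0$.
\end{definition}

This is an inclusion between the ranges of two bounded operators with values in
$H_{-1}$. By Douglas' lemma \cite{douglas} it is equivalent to the existence of
$K$ such that
\begin{equation}\label{eq:obs}
  \|e^{\tau A^*}y\|^2\leq K\int_0^\tau\|B^*e^{tA^*}y\|^2\,dt,\qquad y\in H_1,
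\end{equation}
and then $u$ can be chosen with $\|u\|^2_{L^2}\leq K\|x_0\|^2$.
Inserting eigenvectors into \eqref{eq:obs}, we see that null controllability
implies \eqref{eq:FH}.

Throughout the article, $M:\R\to(0,\infty)$ is bounded and measurable, and
$m:[0,\infty)\to[1,\infty)$ is nondecreasing.

\begin{remark}
  Let $\lambda=\sigma+i\omega$, $\gamma=m(|\sigma|)/M(\sigma)$, and let $T$ be
  the Hamiltonian of the system $(A-\sigma,\sqrt\gamma B,I)$. Eliminating the
  first component from $T-i\omega$ leaves, up to sign, the operator
  $(A-\lambda)(A^*-\bar\lambda)+\gamma BB^*$. Thus \eqref{eq:H} says that these
  Schur complements are bounded below by $1/M(\sigma)$ in the form sense.
\end{remark}

Fix $\tau>0$ and let $\cT$ be the set of real functions in $C^1[0,\tau]$ that
vanish at both endpoints. The next lemma uses the cut-off argument of
\cite{burq-zworski,miller} on each vertical line. The passage from resolvent
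bounds on lines to weighted estimates is classical, see \cite{agmon-nirenberg}.

\begin{lemma}\label{lem:fourier}
  Suppose that \eqref{eq:H} holds. Let $y\in H_1$, $w(t)=\|e^{tA^*}y\|^2$ and
  $g(t)=\|B^*e^{tA^*}y\|^2$. Then for all $\sigma\in\R$ and $\chi\in\cT$,
  \begin{equation}\label{eq:scalar}
    \int_0^\tau\chi^2e^{-2\sigma t}w\,dt
    \leq M(\sigma)\int_0^\tau\chi'^2e^{-2\sigma t}w\,dt
    +m(|\sigma|)\int_0^\tau\chi^2e^{-2\sigma t}g\,dt.
  \end{equation}
\end{lemma}
\begin{proof}
  Let $z(t)=\chi(t)e^{-\sigma t}e^{tA^*}y$ and
  $f(t)=\chi'(t)e^{-\sigma t}e^{tA^*}y$, both extended by zero to $\R$.
  Then $z\in L^2(\R;H_1)\cap W^{1,2}(\R;H)$ and $z'+\sigma z-A^*z=f$. The Fourier
  transforms therefore satisfy
  $(\sigma+i\omega-A^*)\hat z(\omega)=\hat f(\omega)$. Apply \eqref{eq:H} to
  $\hat z(\omega)$ with $\lambda=\sigma+i\omega$, integrate over $\omega$ and use
  Plancherel's theorem.
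\end{proof}

\section{The Hautus test and the control time}\label{sec:main}

For a continuous function $W:[0,\tau]\to(0,\infty)$ we set
\[L_W(\sigma)=\log\int_0^\tau\frac{e^{2\sigma t}}{W(t)}\,dt,\qquad
  \mu_W(\sigma)=\tfrac12L_W'(\sigma).\]
Differentiation under the integral shows that $\mu_W(\sigma)$ is the mean and
$\frac12\mu_W'(\sigma)$ is the variance of the probability density
\begin{equation}\label{eq:density}
  p(t)=e^{2\sigma t-L_W(\sigma)}/W(t),\qquad t\in[0,\tau].
\end{equation}
In particular $\mu_W$ is increasing and $L_W$ is convex.

\begin{lemma}\label{lem:mean}
  Let $W,\tilde W:[0,\tau]\to(0,\infty)$ be continuous.
  \begin{enumerate}
  \item[(a)] If $\sigma\in\R$ and $d>0$ are such that
    \begin{equation}\label{eq:poincare}
      \int_0^\tau\chi^2e^{-2\sigma t}W\,dt
      \leq d\int_0^\tau\chi'^2e^{-2\sigma t}W\,dt
      \qquad\text{for all }\chi\in\cT,
    \end{equation}
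    then $\mu_W'(\sigma)\leq2d$.
  \item[(b)] If $W\leq\tilde W\leq\nu W$ with a constant $\nu$, then
    \[\mu_W(\sigma_1)\leq\mu_{\tilde W}(\sigma_2)
      +\frac{\log\nu}{2(\sigma_2-\sigma_1)}
      \qquad\text{for }\sigma_1<\sigma_2.\]
  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) Let $\mu$ and $v>0$ be the mean and the variance of the density
  \eqref{eq:density}. Then \eqref{eq:poincare} reads
  $\int\chi^2/p\leq d\int\chi'^2/p$. We insert the function
  \[\chi(t)=\int_0^t(\mu-t')p(t')\,dt',\]
  which is familiar from Stein's method \cite{stein}. It belongs to $\cT$ and
  satisfies
  \[\int_0^\tau\frac{\chi'^2}{p}\,dt=v,\qquad
    \int_0^\tau\chi\,dt=\int_0^\tau(\mu-t)\chi'\,dt=v.\]
  Since $\int p=1$, the Cauchy-Schwarz inequality gives
  $v^2\leq\int\chi^2/p\leq dv$. Hence $\mu_W'(\sigma)=2v\leq2d$.

  (b) We have $0\leq L_W-L_{\tilde W}\leq\log\nu$. By convexity,
  \begin{align*}
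    2(\sigma_2-\sigma_1)\mu_W(\sigma_1)&\leq L_W(\sigma_2)-L_W(\sigma_1)
    \leq L_{\tilde W}(\sigma_2)-L_{\tilde W}(\sigma_1)+\log\nu\\
    &\leq2(\sigma_2-\sigma_1)\mu_{\tilde W}(\sigma_2)+\log\nu.\qedhere
  \end{align*}
\end{proof}

If $g=0$ and $w>0$ in \eqref{eq:scalar}, then part (a) gives $\mu_w'\leq2M$.
As $\mu_w$ increases from $0$ to $\tau$, this forces $\tau\leq2\int M$ and
explains \eqref{eq:time}. To deal with $g\neq0$ we add a constant to $w$ which
absorbs the last term of \eqref{eq:scalar}. The constant has to grow with
$|\sigma|$, and part (b) controls the effect of changing it.

For $\chi\in\cT$ and $\sigma\in\R$ put $\psi=\chi e^{-\sigma t}$ and
\[E=\int_0^\tau\chi'^2e^{-2\sigma t}\,dt
  =\int_0^\tau(\psi'+\sigma\psi)^2\,dt
  =\int_0^\tau(\psi'^2+\sigma^2\psi^2)\,dt.\]
Since $\psi$ vanishes at both endpoints, we have $\max\psi^2\leq\int|\psi\psi'|$
and $\max\psi^2\leq\tau\int\psi'^2$. Therefore
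\begin{equation}\label{eq:hardy}
  \sigma^2\int_0^\tau\psi^2\,dt\leq E,\qquad
  2|\sigma|\max\psi^2\leq E,\qquad\max\psi^2\leq\tau E.
\end{equation}
For integers $k\geq0$ we define
\[\eta_k=4\int_{|\sigma|\geq2^k}\Bigl(M(\sigma)+\frac2{\sigma^2}\Bigr)d\sigma
  +\sum_{j\geq k}\frac{\log\bigl(2m(2^{j+3})\bigr)}{2^{j+2}}.\]
As $m$ is monotone, \eqref{eq:int} implies that $\eta_k$ is finite and tends to
zero.

\begin{lemma}\label{lem:tails}
  Let $w,g\geq0$ be continuous functions on $[0,\tau]$ that satisfy
  \eqref{eq:scalar} for all $\sigma\in\R$ and $\chi\in\cT$.
  Let $\eps>\int_0^\tau g\,dt$ and set
  \[\kappa_k=\eps\,2^{k+2}m(2^{k+2}),\qquad\mu_k=\mu_{w+\kappa_k}.\]
  Then $\mu_k(-2^k)\leq\eta_k$ and $\mu_k(2^k)\geq\tau-\eta_k$ for all $k\geq0$.
\end{lemma}
\begin{proof}
  Let $0<|\sigma|\leq2^{j+2}$. Then $\eps\,m(|\sigma|)\leq\kappa_j/|\sigma|$, and
  \eqref{eq:hardy} yields
  \[m(|\sigma|)\int_0^\tau\psi^2g\,dt+\kappa_j\int_0^\tau\psi^2\,dt
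    \leq\frac{\kappa_jE}{2\sigma^2}+\frac{\kappa_jE}{\sigma^2}
    \leq\frac2{\sigma^2}\,\kappa_jE.\]
  Adding $\kappa_j\int\psi^2$ to both sides of \eqref{eq:scalar}, we thus see
  that $W=w+\kappa_j$ satisfies \eqref{eq:poincare} with
  $d=M(\sigma)+2/\sigma^2$. By Lemma~\ref{lem:mean}(a),
  \[\mu_j(-2^j)\leq\mu_j(-2^{j+2})
    +2\int_{-2^{j+2}}^{-2^j}\Bigl(M(\sigma)+\frac2{\sigma^2}\Bigr)d\sigma.\]
  Next, $1\leq\kappa_{j+1}/\kappa_j\leq2m(2^{j+3})$, so that
  Lemma~\ref{lem:mean}(b) gives
  \[\mu_j(-2^{j+2})\leq\mu_{j+1}(-2^{j+1})
    +\frac{\log\bigl(2m(2^{j+3})\bigr)}{2^{j+2}}.\]
  We sum these inequalities over $j=k,\dots,n-1$. Almost every $\sigma$ lies in
  at most two of the intervals of integration, and hence
  \[\mu_k(-2^k)\leq\mu_n(-2^n)+\eta_k.\]
  For large $n$ we have $\kappa_n\leq w+\kappa_n\leq2\kappa_n$. Then
  $\mu_n(-2^n)$ is at most twice the mean of the density proportional to
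  $\exp(-2^{n+1}t)$ on $[0,\tau]$, which tends to zero as $n\to\infty$.
  This proves the first assertion.

  The reflected functions $w(\tau-t)$ and $g(\tau-t)$ satisfy \eqref{eq:scalar}
  with $M(-\sigma)$ in place of $M(\sigma)$. The reflection leaves $\eta_k$
  unchanged and turns $\mu_k(\sigma)$ into $\tau-\mu_k(-\sigma)$.
  So the second assertion follows from the first.
\end{proof}

\begin{theo}\label{theo:main}
  Let $A$ generate a $C_0$-semigroup on $H$ and let $B\in L(U,H_{-1})$.
  Suppose that \eqref{eq:H} and \eqref{eq:int} hold and set
  $\tau_0=2\int_\R M(\sigma)\,d\sigma$. Then $(A,B)$ is null controllable in
  every time $\tau>\tau_0$. More precisely, if $\eta_k\leq(\tau-\tau_0)/4$ and
  $R=2^k$, then for all $y\in H_1$
  \begin{equation}\label{eq:min}
    \min_{0\leq t\leq\tau}\|e^{tA^*}y\|^2
    \leq\frac{32R^2m(4R)(\tau+\tau^2)}{\tau-\tau_0}
    \int_0^\tau\|B^*e^{tA^*}y\|^2\,dt.
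  \end{equation}
\end{theo}
\begin{proof}
  Let $w,g$ be as in Lemma~\ref{lem:fourier} and $\eps,\kappa_k,\mu_k$ as in
  Lemma~\ref{lem:tails}. We may assume that $w_0=\min w>0$.
  For $|\sigma|\leq R$ we have $\eps\,m(|\sigma|)\leq\kappa_k$, and the last
  inequality in \eqref{eq:hardy} gives
  \begin{align*}
    m(|\sigma|)\int_0^\tau\psi^2g\,dt+\kappa_k\int_0^\tau\psi^2\,dt
    &\leq\kappa_k(\tau+\tau^2)E\\
    &\leq\frac{\kappa_k(\tau+\tau^2)}{w_0}\int_0^\tau\chi'^2e^{-2\sigma t}w\,dt.
  \end{align*}
  Hence $W=w+\kappa_k$ satisfies \eqref{eq:poincare} with
  $d=M(\sigma)+\kappa_k(\tau+\tau^2)/w_0$. From Lemma~\ref{lem:tails} and
  Lemma~\ref{lem:mean}(a) we obtain
  \[\tau-2\eta_k\leq\mu_k(R)-\mu_k(-R)
    \leq\tau_0+\frac{4R\kappa_k(\tau+\tau^2)}{w_0}.\]
  By the choice of $k$ it follows that
  $w_0\leq8R\kappa_k(\tau+\tau^2)/(\tau-\tau_0)$. Here $\kappa_k=4\eps Rm(4R)$,
  and letting $\eps$ decrease to $\int g$ we get \eqref{eq:min}. Finally
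  \[\|e^{\tau A^*}y\|\leq\sup_{0\leq t\leq\tau}\|e^{tA}\|\cdot
    \min_{0\leq t\leq\tau}\|e^{tA^*}y\|,\]
  so \eqref{eq:min} implies \eqref{eq:obs}.
\end{proof}

Note that the constant in \eqref{eq:min} depends on $\tau$, $M$ and $m$ only.
As a first application we remove the normality assumption from the result of
\cite{jacob-zwart09} on the Russell-Weiss test.

\begin{coroll}
  Suppose that $\|e^{tA}\|\leq c_0e^{-2\alpha t}$ with $\alpha>0$ and that
  \[|\Real\lambda|^2\|y\|^2
    \leq c_1\bigl(\|(A^*-\lambda)y\|^2+|\Real\lambda|\,\|B^*y\|^2\bigr),
    \qquad y\in H_1,\ \Real\lambda<0.\]
  Then $(A,B)$ is null controllable in every time $\tau>2(c_0^2+c_1)/\alpha$.
\end{coroll}
\begin{proof}
  Inequality \eqref{eq:H} holds with $m=\max\{1,c_1/\alpha\}$, with
  $M(\sigma)=c_1/\sigma^2$ for $\sigma<-\alpha$ and, by the Hille-Yosida
  estimate, with $M(\sigma)=c_0^2/(\sigma+2\alpha)^2$ for $\sigma\geq-\alpha$.
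\end{proof}

\section{Optimality of the conditions}\label{sec:opt}

All examples in this section are transport equations with absorption on
$H=U=L^2(\R)$. Let $a:\R\to[0,\infty)$ be nondecreasing and let $B$ be the
multiplication by a measurable function $b:\R\to[0,1]$. We define $A$ through the
contraction semigroup
\[(e^{tA^*}y)(\xi)=\exp\Bigl(-\int_\xi^{\xi+t}a\Bigr)\,y(\xi+t).\]
The compactly supported functions in $W^{1,2}(\R)$ form a dense invariant
subspace of $\mdef(A^*)$, hence a core, and $A^*y=y'-ay$ on this core.
Conjugation with $e^{i\omega\xi}$ shifts $A^*$ by $i\omega$ and leaves $B$ fixed.
It is thus enough to verify \eqref{eq:H} on the core and for real $\lambda$.

\begin{lemma}\label{lem:transport}
  \begin{enumerate}
  \item[(a)] For $y$ in the core and $\sigma\in\R$,
    \[\|(A^*-\sigma)y\|^2=\|y'\|^2+\|(a+\sigma)y\|^2+\int|y|^2\,da
      \geq2\int|y|^2\,da.\]
  \item[(b)] $(A,B)$ is null controllable in time $\tau$ if and only if
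    $\inf_\xi J_\tau(\xi)>0$, where
    \[J_\tau(\xi)=\int_\xi^{\xi+\tau}b(\zeta)^2
      \exp\Bigl(2\int_\xi^\zeta a\Bigr)\,d\zeta.\]
  \end{enumerate}
\end{lemma}
\begin{proof}
  Integration by parts gives $-2\Real\iprod{y'}{(a+\sigma)y}=\int|y|^2\,da$, and
  the left-hand side is at most $\|y'\|^2+\|(a+\sigma)y\|^2$. This is (a).
  If $z=e^{\tau A^*}y$, then
  $(e^{tA^*}y)(\xi+\tau-t)=\exp(\int_\xi^{\xi+\tau-t}a)\,z(\xi)$ and therefore
  \[\int_0^\tau\|B^*e^{tA^*}y\|^2\,dt=\int_\R J_\tau(\xi)|z(\xi)|^2\,d\xi.\]
  Since $J_\tau$ is continuous and $z$ can be any function from the core,
  (b) follows from \eqref{eq:obs}.
\end{proof}

\begin{prop}
  The factor $2$ in the definition of $\tau_0$ in Theorem~\ref{theo:main}
  cannot be replaced by a smaller number, even if $m=1$ and $B$ is bounded.
\end{prop}
\begin{proof}
  Let $n>0$, $a(\xi)=n\min\{\max\{\xi,0\},1\}$, and let $b$ be the indicator
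  function of $\R\setminus[0,1]$. Then $J_1(0)=0$, so the system is not null
  controllable in time $1$. For $\sigma\in\R$ let $\sigma_0$ be the nearest
  point of $[-n,0]$ and $d(\sigma)=|\sigma-\sigma_0|$. Then
  $(a+\sigma)^2\geq(a+\sigma_0)^2+d(\sigma)^2$, and
  Lemma~\ref{lem:transport}(a) yields
  \[\|(A^*-\sigma)y\|^2\geq\|(A^*-\sigma_0)y\|^2+d(\sigma)^2\|y\|^2
    \geq2n\int_0^1|y|^2\,d\xi+d(\sigma)^2\|y\|^2.\]
  Thus \eqref{eq:H} holds with $M=1/(2n+d^2)$ and $m=1$. Now
  $2\int M=1+\pi\sqrt{2/n}$, which tends to $1$ as $n\to\infty$.
\end{proof}

For special classes of systems the time may be shorter. In the case of unitary
groups Theorem~\ref{theo:main} gives twice the time obtained in \cite{miller}.

If \eqref{eq:H} holds and $B^*$ is not injective, then necessarily
$\liminf_{|\sigma|\to\infty}\sigma^2M(\sigma)\geq1$. The lower bound on $M$ in
the next theorem is therefore a mild restriction.

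\begin{theo}\label{theo:optimal}
  Let $M$ be even and nonincreasing on $[0,\infty)$, and let
  $\liminf_{\sigma\to\infty}\sigma^2M(\sigma)>1$. The following are equivalent:
  \begin{enumerate}
  \item[(a)] Both integrals in \eqref{eq:int} are finite.
  \item[(b)] Every pair $(A,B)$ satisfying \eqref{eq:H} is null controllable in
    some time.
  \item[(c)] Statement (b) holds for contraction semigroups and bounded $B$.
  \end{enumerate}
\end{theo}
\begin{proof}
  By Theorem~\ref{theo:main} it remains to construct a counterexample to (c)
  when one of the integrals diverges.

  Suppose first that $\int M=\infty$. Choose $\nu>1$ and $\sigma_0>0$ such that
  $(1-1/\nu)^2\sigma^2M(\sigma)\geq1$ for $|\sigma|\geq\sigma_0$.
  On $(-\infty,0]$ let $a=\sigma_0$ and $b=1$. On $(0,\infty)$ let $b=0$ and let
  $a$ be the inverse of the locally bi-Lipschitz bijection
  \[(\sigma_0,\infty)\to(0,\infty),\qquad
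    v\mapsto\int_{\sigma_0}^vM(\nu\sigma)\,d\sigma.\]
  Then $a'=1/M(\nu a)$ almost everywhere on $(0,\infty)$. At such a point we have
  $M(\sigma)a'\geq1$ if $|\sigma|\leq\nu a$. If $|\sigma|>\nu a$, then
  $|a+\sigma|\geq(1-1/\nu)|\sigma|$ and so $M(\sigma)(a+\sigma)^2\geq1$.
  Lemma~\ref{lem:transport}(a) gives
  \[M(\sigma)\|(A^*-\sigma)y\|^2\geq\int_0^\infty|y|^2\,d\xi
    =\|y\|^2-\|B^*y\|^2.\]
  So \eqref{eq:H} holds, while $J_\tau(0)=0$ for every $\tau$.

  Suppose now that the second integral diverges. The numbers
  $\ell_j=\log m(2^j)$ then satisfy $\sum_{j\geq0}2^{-j}\ell_j=\infty$ and
  increase to infinity. Choose $\nu>1$ with
  $(\nu-1)^2\max\{1,\sigma^2\}M(\sigma)\geq1$ for all $\sigma$, and set
  \[\xi_{-1}=-\infty,\qquad\xi_0=0,\qquad
    \xi_j=\xi_{j-1}+\frac{\ell_j-\ell_{j-1}}{\nu\,2^{j+2}}\quad(j\geq1).\]
  Summation by parts shows that $\xi_j\to\infty$. On the possibly empty interval
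  $I_j=(\xi_{j-1},\xi_j]$, $j\geq0$, let $a=\nu2^j$ and $b=e^{-\ell_j/2}$.
  If $|\sigma|\geq2^j$, then $m(|\sigma|)b^2\geq1$ on $I_j$. Otherwise
  $|a+\sigma|\geq(\nu-1)\max\{1,|\sigma|\}$ and hence
  $M(\sigma)(a+\sigma)^2\geq1$ on $I_j$. Again \eqref{eq:H} follows from
  Lemma~\ref{lem:transport}(a). On the other hand, for $\zeta\in I_j$ and
  $j>k\geq0$,
  \[2\int_{\xi_k}^\zeta a\leq\frac12\sum_{i=1}^j(\ell_i-\ell_{i-1})
    \leq\frac{\ell_j}2,\qquad
    b(\zeta)^2\exp\Bigl(2\int_{\xi_k}^\zeta a\Bigr)\leq e^{-\ell_k/2}.\]
  Thus $J_\tau(\xi_k)\leq\tau e^{-\ell_k/2}\to0$ for every $\tau$.
\end{proof}

\section{Quasi-sectorial generators}\label{sec:sect}

In this section $A$ is \emph{quasi-sectorial}, i.e., it generates an analytic
semigroup. Then there are $\theta\in(0,\frac\pi2)$ and $c_0,\rho\geq1$ such that
\begin{equation}\label{eq:sect}
  \lambda\in\varrho(A),\quad\|(A-\lambda)^{-1}\|\leq\frac{c_0}{|\lambda|}
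  \qquad\text{if }|\arg\lambda|\leq\frac\pi2+\theta,\ |\lambda|\geq\rho.
\end{equation}
We consider the test
\begin{equation}\label{eq:H2}
  \|y\|^2\leq\cM(\lambda)\|(A^*-\bar\lambda)y\|^2+m(|\lambda|)\|B^*y\|^2,
  \qquad y\in H_1,\ \lambda\in\C,
\end{equation}
with a bounded measurable function $\cM:\C\to(0,\infty)$, and we define the
nondecreasing function
\[N(R)=\sup_{z\in\C}\int_{|\lambda|\leq R}\cM(\lambda)
  \log\Bigl(1+\frac R{|\lambda-z|}\Bigr)\,d^2\lambda.\]
The measure $\cM\,d^2\lambda$ takes the role which the counting measure of the
eigenvalues has in the moment method \cite{fattorini-russell}.

Our tool is a version of Skoda's division theorem \cite{skoda} for the pencil
$(\lambda-A,\,-B)$, proved by H\"ormander's method \cite{hormander}. A curvature
condition of the same kind appears in the work of Treil and Wick
\cite{treil-wick} on the operator corona problem.

\begin{lemma}\label{lem:division}
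  Let $\Omega\subset\C$ be open and let $\cM_0:\Omega\to(0,\infty)$ be
  measurable with
  \[\|y\|^2\leq\cM_0(\lambda)\bigl(\|(A^*-\bar\lambda)y\|^2+\|B^*y\|^2\bigr),
    \qquad y\in H_1,\ \lambda\in\Omega.\]
  Let $\varphi\in C^1(\Omega)$ be real, $\Delta\varphi\in L^\infty_{loc}(\Omega)$
  and $\Delta\varphi\geq8\cM_0$. If $f:\Omega\to H$ is holomorphic and
  $\cM_0\|f\|^2e^{-\varphi}$ is integrable, then there is a holomorphic function
  $h=(h^1,h^2):\Omega\to H\times U$ such that
  \[(\lambda-A)h^1-Bh^2=f,\qquad
    \int_\Omega\|h\|^2e^{-\varphi}\,d^2\lambda
    \leq2\int_\Omega\cM_0\|f\|^2e^{-\varphi}\,d^2\lambda.\]
\end{lemma}
\begin{proof}
  Let $G=H\times U$ and $F(\lambda)y=((\bar\lambda-A^*)y,-B^*y)$. The operator
  $F(\lambda)\in L(H_1,G)$ is bounded below. Hence the orthogonal projection
  $\Pi(\lambda)$ onto its range and the left inverse $F(\lambda)^{-1}\Pi(\lambda)$
  depend smoothly on $\lambda$. The equation to be solved is
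  \begin{equation}\label{eq:bezout}
    \iprod{h(\lambda)}{F(\lambda)y}=\iprod{f(\lambda)}{y},\qquad y\in H_1.
  \end{equation}
  It has a unique solution $h_0(\lambda)\in\range(F(\lambda))$, which is smooth
  and satisfies $\|h_0\|^2\leq\cM_0\|f\|^2$.

  An index $\varphi$ will refer to the space
  $L^2(\Omega,e^{-\varphi}d^2\lambda;G)$. For $v=(v^1,v^2)\in C^1_c(\Omega;G)$ let
  $Dv=e^\varphi\partial(e^{-\varphi}v)$, where $\partial=\partial/\partial\lambda$.
  Integration by parts, after mollifying $v$ and $\varphi$, gives
  \[\|Dv\|_\varphi^2=\|\bar\partial v\|_\varphi^2
    +\frac14\int_\Omega\Delta\varphi\,\|v\|^2e^{-\varphi}\,d^2\lambda
    \geq2\int_\Omega\cM_0\|v\|^2e^{-\varphi}\,d^2\lambda.\]
  Suppose that $\Pi v=0$. Applying $\partial$ to the identity $\iprod{v}{Fy}=0$,
  we find $\iprod{Dv}{Fy}=-\iprod{v^1}{y}$ for all $y\in H_1$, and so
  $\|\Pi Dv\|^2\leq\cM_0\|v\|^2$ pointwise. Consequently
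  $\|\Pi Dv\|_\varphi^2\leq\frac12\|Dv\|_\varphi^2$ and
  \[|\iprod{h_0}{Dv}_\varphi|\leq\|h_0\|_\varphi\|\Pi Dv\|_\varphi
    \leq\|h_0\|_\varphi\|(I-\Pi)Dv\|_\varphi.\]
  The Riesz representation theorem, applied in the closure of the space of all
  such functions $(I-\Pi)Dv$, yields $h_1$ with $\Pi h_1=0$ and
  $\|h_1\|_\varphi\leq\|h_0\|_\varphi$ such that $h=h_0+h_1$ satisfies
  $\iprod{h}{Dv}_\varphi=0$ whenever $\Pi v=0$. This $h$ solves
  \eqref{eq:bezout} almost everywhere and
  $\|h\|_\varphi^2\leq2\|h_0\|_\varphi^2$.

  If instead $\Pi v=v$, then $v=Fy$ with $y\in C^1_c(\Omega;H_1)$.
  Since $\partial F=0$ and $f$ is holomorphic,
  \[\iprod{h}{Dv}_\varphi
    =\int_\Omega\iprod{f}{\partial(e^{-\varphi}y)}\,d^2\lambda=0.\]
  Thus $\iprod{h}{Dv}_\varphi=0$ for all $v\in C^1_c(\Omega;G)$. This means that
  $\bar\partial h=0$ in the sense of distributions, so $h$ has a holomorphic
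  representative.
\end{proof}

\begin{lemma}\label{lem:step}
  Suppose that \eqref{eq:H2} holds. There is $c_1\geq1$ such that, with
  \[\Lambda(R)=c_1R^4m(R)e^{6N(R)},\]
  the following is true. For $R\geq\rho$, $2/R\leq\delta\leq\frac12$ and
  $x_0\in H$ there exist $t\in[\delta,2\delta]$ and $u\in L^2(0,t;U)$ such that
  $x(t)\in H$ and
  \[\|x(t)\|^2\leq2\Lambda(R)e^{-2\delta R\sin\theta}\|x_0\|^2,\qquad
    \|u\|_{L^2}^2\leq\Lambda(R)\|x_0\|^2.\]
\end{lemma}
\begin{proof}
  Let $\alpha=R\sin\theta$, $\gamma=R^2m(R)$,
  $\Omega=\{\Real\lambda>-\alpha\}$ and $\Omega_R=\Omega\cap\{|\lambda|\leq R\}$.
  The pair $(A,\sqrt\gamma B)$ satisfies the assumption of
  Lemma~\ref{lem:division} with
  \[\cM_0(\lambda)=\mathbf 1_{\Omega_R}(\lambda)\,\cM(\lambda)
    +\frac{9c_0^2}{|\lambda+2R|^2}.\]
  Indeed, on $\Omega_R$ we have $\cM_0\geq\cM+R^{-2}$ and use \eqref{eq:H2}.
  On the rest of $\Omega$ we have $\cM_0\geq c_0^2/|\lambda|^2$, and
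  \eqref{eq:sect} applies there. Note that $\cM_0$ is bounded on $\Omega$
  uniformly in $R$. Set
  \[\varphi(\lambda)=36c_0^2\bigl(\arg(\lambda+2R)\bigr)^2
    -\frac4\pi\int_{\Omega_R}\cM(\zeta)
    \log\Bigl|\frac{\lambda+\bar\zeta+2\alpha}{\lambda-\zeta}\Bigr|\,d^2\zeta.\]
  The logarithm is the Green function of $\Omega$. Hence $\varphi\in C^1(\Omega)$
  and $\Delta\varphi=8\cM_0$. From
  $|\lambda+\bar\zeta+2\alpha|\leq|\lambda-\zeta|+4R$ we see that the logarithm
  lies between $0$ and $4\log(1+R/|\lambda-\zeta|)$. Therefore
  $-6N(R)\leq\varphi\leq9\pi^2c_0^2$.

  By the Paley-Wiener theorem for Bergman spaces \cite{duren}, the Laplace
  transform $z\mapsto\hat z$ maps $L^2((0,\infty),e^{2\alpha t}dt/t)$ onto the
  space of square integrable holomorphic functions on $\Omega$, and it multiplies
  norms by $\sqrt\pi$. Expansion in an orthonormal basis extends this to Hilbert
  space valued functions. We apply Lemma~\ref{lem:division} to the Laplace
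  transform of $f(t)=R\,\mathbf 1_{[1/R,2/R]}(t)\,e^{tA}x_0$, for which
  $\int e^{2\alpha t}\|f\|^2dt/t\leq cR^2\|x_0\|^2$. After multiplying the second
  component by $\sqrt\gamma$, we obtain $z$ and $u$ with
  $(\lambda-A)\hat z=B\hat u+\hat f$ on $\Omega$ and
  \begin{equation}\label{eq:weighted}
    \int_0^\infty e^{2\alpha t}\bigl(\|z(t)\|^2+\|u(t)\|^2\bigr)\frac{dt}t
    \leq\Lambda(R)\|x_0\|^2,
  \end{equation}
  where $c_1$ does not depend on $R$ and $x_0$. The uniqueness theorem for Laplace
  transforms in $H_{-1}$ shows that
  $z(t)=\int_0^te^{(t-t')A}(Bu+f)(t')\,dt'$ almost everywhere. For $t\geq2/R$ this
  integral is the state $x(t)$ with initial value $x_0$ and input $u$.
  Since $\int_\delta^{2\delta}dt/t>\frac12$ and $2\delta\leq1$, both assertions
  follow from \eqref{eq:weighted}.
\end{proof}

\begin{theo}\label{theo:analytic}
  Let $A$ be quasi-sectorial and suppose that \eqref{eq:H2} holds with
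  \[\int_1^\infty\frac{N(R)+\log m(R)}{R^2}\,dR<\infty.\]
  Then $(A,B)$ is null controllable in every time $\tau>0$.
\end{theo}
\begin{proof}
  We iterate Lemma~\ref{lem:step} in the manner of Lebeau and Robbiano
  \cite{lebeau-robbiano}. Let
  \[\Lambda_k=\Lambda(2^k),\qquad
    \delta_k=2^{1-k}+\frac{\log(4\Lambda_{k+1})}{2^{k+1}\sin\theta}.\]
  The assumption and the monotonicity of $N$ and $m$ give $\sum\delta_k<\infty$.
  Choose $k_0$ with $2^{k_0}\geq\rho$ and
  $2\sum_{k\geq k_0}\delta_k\leq\min\{\tau,1\}$. Starting from an arbitrary
  $x_{k_0}\in H$, the lemma with $R=2^k$ and $\delta=\delta_k$ provides an input
  $u_k$ which steers $x_k$ to some $x_{k+1}\in H$ in time at most $2\delta_k$,
  with
  \[\|u_k\|_{L^2}^2\leq\Lambda_k\|x_k\|^2,\qquad
    \Lambda_{k+1}\|x_{k+1}\|^2\leq\tfrac12\Lambda_k\|x_k\|^2.\]
  So the concatenation of the $u_k$ is square integrable on an interval
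  $(0,\tau')$ with $\tau'\leq\tau$, and $x_k\to0$. The state is continuous in
  $H_{-1}$, hence $x(\tau')=0$. We extend the input by zero.
\end{proof}

\begin{coroll}\label{cor:analytic}
  Suppose that \eqref{eq:H} holds and that $m$ satisfies the second condition in
  \eqref{eq:int}. Then $(A,B)$ is null controllable in every time $\tau>0$ in
  each of the following cases:
  \begin{enumerate}
  \item[(a)] $A$ is quasi-sectorial and $\int_\R M\,d\sigma<\infty$;
  \item[(b)] $A$ is selfadjoint, $M$ is even and nonincreasing on $[0,\infty)$,
    and \eqref{eq:muentz} holds.
  \end{enumerate}
\end{coroll}
\begin{proof}
  Write $\lambda=\sigma+i\omega$. In both cases we exhibit a function $\cM$ for
  which \eqref{eq:H2} holds and $\int_1^\infty N(R)R^{-2}\,dR<\infty$.

  (a) Choose $c_2\geq1$ such that \eqref{eq:sect} applies whenever
  $|\omega|>h(\sigma):=c_2(1+|\sigma|)$. For these $\lambda$ take
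  $\cM(\lambda)=c_0^2/|\lambda|^2$, and take $\cM(\lambda)=M(\sigma)$ otherwise.
  The first region contributes $O(\log^2(2R))$ to $N(R)$, as one sees by treating
  $|\lambda-z|\leq1$ and $|\lambda-z|>1$ separately. In the second region, for
  fixed $\sigma$ and $h=h(\sigma)$,
  \[\int_{-h}^h\log\Bigl(1+\frac R{|\lambda-z|}\Bigr)d\omega
    \leq2\int_0^h\log\Bigl(1+\frac R\omega\Bigr)d\omega
    \leq2h\Bigl(1+\log\Bigl(1+\frac Rh\Bigr)\Bigr).\]
  This $\sigma$ matters only for $R\geq\max\{1,|\sigma|\}\geq h/(2c_2)$.
  The integral of the right-hand side against $dR/R^2$ over $R\geq h/(2c_2)$ is
  finite and, by scaling, independent of $h$. Hence
  $\int_1^\infty N(R)R^{-2}dR\leq c+c\int M$.

  (b) Since $\|(A-\bar\lambda)y\|^2=\|(A-\sigma)y\|^2+\omega^2\|y\|^2$, we can take
  \begin{equation}\label{eq:Msa}
    \cM(\lambda)=\frac{M(\sigma)}{1+M(\sigma)\omega^2}.
  \end{equation}
  Its integral over $\omega$ is $\pi\sqrt{M(\sigma)}$. Using
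  $|\lambda-z|\geq|\sigma-\Real z|$ and the Hardy-Littlewood rearrangement
  inequality, we get
  \[N(R)\leq2\pi\int_0^R\sqrt{M(\sigma)}\,
    \log\Bigl(1+\frac R\sigma\Bigr)d\sigma.\]
  The integral of $R^{-2}\log(1+R/\sigma)$ over $R\geq\max\{1,\sigma\}$ equals
  $c/\sigma$ for $\sigma\geq1$ and is at most $c(1-\log\sigma)$ for $\sigma<1$.
  So the claim follows from \eqref{eq:muentz}.
\end{proof}

Condition \eqref{eq:muentz} cannot be weakened. The obstruction is the classical
one from M\"untz' theorem.

\begin{example}\label{ex:muentz}
  Let $M$ be even and nonincreasing on $[0,\infty)$ with
  $M(\sigma)\geq c/(1+|\sigma|)$, and suppose that \eqref{eq:muentz} fails.
  Define $\nu_1=1$, $\nu_{k+1}=\nu_k+M(2\nu_k)^{-1/2}$, and on $H=\ell^2$ let
  \[A=\operatorname{diag}(-\nu_k),\qquad B^*y=\sum_ky_k.\]
  The gaps between the $\nu_k$ are bounded below, so $B^*\in L(H_1,\C)$.
  Moreover $\sum1/\nu_k\geq\int_1^\infty\sqrt{M(2\sigma)}\,d\sigma/\sigma=\infty$.
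  By M\"untz' theorem $e^{-\nu_1t}$ lies in the closed span of the other
  functions $e^{-\nu_kt}$ in $L^2(0,\tau)$. Hence \eqref{eq:obs} fails for every
  $\tau$.

  Given $\sigma\in\R$, let $n$ minimise $|\nu_k+\sigma|$ among the indices with
  $\nu_k\geq|\sigma|/2$. For these indices
  $|\nu_k+\sigma|\geq\frac12|k-n|M(\sigma)^{-1/2}$. Other indices occur only if
  $|\sigma|>2$; there are at most $c|\sigma|$ of them, and they satisfy
  $|\nu_k+\sigma|\geq|\sigma|/2$. So
  $S=\sum_{k\neq n}|\nu_k+\sigma|^{-2}\leq cM(\sigma)$, and for
  $\Real\lambda=\sigma$ we obtain
  \[\|y\|\leq\sum_k|y_k|\leq|B^*y|+2\sum_{k\neq n}|y_k|
    \leq|B^*y|+2\sqrt S\,\|(A-\lambda)y\|.\]
  Thus \eqref{eq:H} holds with a constant multiple of $M$ and with $m=2$.
\end{example}

\section{Perturbations in the scale of Hilbert spaces}\label{sec:pert}

We keep the assumption that $A$ is quasi-sectorial, fix $0<q<1$ and write
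$\jl=1+|\lambda|$. If $P\in L(H,H_{-q})$, then $P^*\in L(H_q,H)$ has $A^*$-bound
zero. Hence $A^*+P^*$ with domain $H_1$ is quasi-sectorial, and we denote its
adjoint by $A+P$.

\begin{lemma}\label{lem:norms}
  There is $c>0$ such that for all $y\in H_1$ and $\lambda\in\C$
  \[\|y\|_q\leq2\jl^q\|y\|+\|(A^*-\lambda)y\|,\qquad
    \jl^q\|y\|\leq c\bigl(\|y\|_q+\|(A^*-\lambda)y\|\bigr).\]
\end{lemma}
\begin{proof}
  The spectral theorem gives $\|y\|_q\leq\jl^q\|y\|+\jl^{q-1}\|y\|_1$, and
  $\|y\|_1\leq\jl\|y\|+\|(A^*-\lambda)y\|$. This proves the first estimate.
  The second is trivial for $|\lambda|\leq\rho$. For $R=|\lambda|>\rho$ let
  $G=(R-A^*)^{-1}$. From $y=RGy-GA^*y$ and $\lambda Gy=GA^*y-G(A^*-\lambda)y$ we
  get
  \[\|y\|\leq2\|GA^*y\|+c_0R^{-1}\|(A^*-\lambda)y\|.\]
  The operator $RG-I$, which equals $GA^*$ on $H_1$, has norm at most $1+c_0$ on
  $H$ and at most $c_0/R$ from $H_1$ to $H$. Interpolation yields
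  $\|GA^*y\|\leq cR^{-q}\|y\|_q$.
\end{proof}

For matrices, the best constant in the Hautus test is the distance to the
uncontrollable pairs \cite{eising}. The same rank one argument gives the easy
direction of the next theorem.

\begin{theo}\label{theo:robust}
  Let $A$ be quasi-sectorial and $\frac12<q<1$, or let $A$ be selfadjoint and
  $0<q<1$. The following are equivalent:
  \begin{enumerate}
  \item[(a)] There is $c>0$ such that
    \begin{equation}\label{eq:Hq}
      \|y\|\leq c\bigl(\jl^{-q}\|(A^*-\lambda)y\|+\|B^*y\|\bigr),
      \qquad y\in H_1,\ \lambda\in\C.
    \end{equation}
  \item[(b)] For all $P\in L(H,H_{-q})$ and $Q\in L(U,H)$ of sufficiently small
    norm, $(A+P,B+Q)$ is null controllable in every time $\tau>0$.
  \item[(c)] For all such $P$ and $Q$ of sufficiently small norm,
    $(A+P,B+Q)$ satisfies \eqref{eq:FH}.
  \end{enumerate}
\end{theo}
\begin{proof}
  Assume (a) and put $n_\lambda(y)=\|y\|_q+\jl^q\|y\|+\|(A^*-\lambda)y\|$.
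  By Lemma~\ref{lem:norms} the estimate
  \begin{equation}\label{eq:pert}
    n_\lambda(y)\leq c\bigl(\|(A^*+P^*-\lambda)y\|+\jl^q\|(B^*+Q^*)y\|\bigr)
  \end{equation}
  holds for $P=0$, $Q=0$, uniformly in $y$ and $\lambda$. The perturbations
  change the right-hand side by at most $c(\|P\|+\|Q\|)n_\lambda(y)$.
  So \eqref{eq:pert} holds for all small $P,Q$, with $c$ doubled.
  It implies \eqref{eq:H} for the perturbed pair, with
  $M(\sigma)=c(1+|\sigma|)^{-2q}$ and constant $m$. If $q>\frac12$, then
  Corollary~\ref{cor:analytic}(a) gives (b). If $A$ is selfadjoint, then
  $n_\lambda(y)\geq(\jl^q+|\Imag\lambda|)\|y\|$. The perturbed pair therefore
  satisfies \eqref{eq:H2} with constant $m$ and with a multiple of the function
  \eqref{eq:Msa} for $M(\sigma)=(1+|\sigma|)^{-2q}$. We have seen that
  Theorem~\ref{theo:analytic} applies to this function, and (b) follows again.

  Clearly (b) implies (c). Suppose that (a) fails. For every $\eps>0$ there are
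  then $\lambda$ and $y$ with $\|y\|=1$, $\|(A^*-\lambda)y\|\leq\eps\jl^q$ and
  $\|B^*y\|\leq\eps$. If $\eps$ is small, Lemma~\ref{lem:norms} shows that
  $\jl^q\leq c\|y\|_q$. With the inner product $\iprod{\cdot}{\cdot}_q$ of $H_q$
  we define
  \[P^*=-\frac{\iprod{\cdot}{y}_q}{\|y\|_q^2}\,(A^*-\lambda)y,\qquad
    Q^*=-\iprod{\cdot}{y}\,B^*y.\]
  Then $\|P\|\leq c\eps$, $\|Q\|\leq\eps$, $(A^*+P^*-\lambda)y=0$ and
  $(B^*+Q^*)y=0$. So (c) fails.
\end{proof}

Both lower bounds on $q$ are optimal. In the selfadjoint case,
Example~\ref{ex:muentz} with $M=1$ satisfies \eqref{eq:Hq} for $q=0$.
The next example settles $q=\frac12$.

\begin{example}
  On $\C^{n+1}$ with basis $e_0,\dots,e_n$ let
  $S_ne_j=\sqrt{(j+1)(n-j)}\,e_{j+1}$ and $A_n^*=S_n-2n$. Let $B_n$ be the
  orthogonal projection onto the span of the $e_j$ with $j>n/4$, and let $A$, $B$
  be the orthogonal sums over $n\geq1$. Since $\|S_n\|\leq n$, the operator $A$ is
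  quasi-sectorial and has a compact resolvent. We have
  $S_n^*S_n-S_nS_n^*=\operatorname{diag}(n-2j)$ and hence
  \[\|(A_n^*-\lambda)y\|^2\geq\sum_j(n-2j)|y_j|^2
    \geq\frac n2\|y\|^2-\frac{3n}2\|B_ny\|^2.\]
  We use this for $|\lambda|\leq6n$, and
  $\|(A_n^*-\lambda)y\|\geq\frac12|\lambda|\|y\|$ otherwise. It follows that
  $\|y\|^2\leq14\jl^{-1}\|(A^*-\lambda)y\|^2+3\|B^*y\|^2$, so \eqref{eq:Hq} holds
  with $q=\frac12$. However $e^{tS_n}e_0=\sum_j\binom nj^{1/2}t^je_j$, and for
  $0\leq t\leq\tau=\frac1{16}$ this gives
  \[\|B_ne^{tA_n^*}e_0\|^2\leq2^n\tau^{n/2}=2^{-n},\qquad
    \|e^{\tau A_n^*}e_0\|^2\geq e^{-n/4}.\]
  Thus $(A,B)$ is not null controllable in time $\frac1{16}$.
\end{example}

Perturbations of lower order need not be small.

\begin{coroll}\label{cor:compact}
  In the setting of Theorem~\ref{theo:robust} suppose that \eqref{eq:Hq} holds
  and that $A$ has a compact resolvent. Let $P\in L(H,H_{-p})$ with $0\leq p<q$.
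  Then $(A+P,B)$ is null controllable in every time if and only if it satisfies
  \eqref{eq:FH}.
\end{coroll}
\begin{proof}
  Let $(A+P,B)$ satisfy \eqref{eq:FH}. By the previous proof it suffices to verify
  \eqref{eq:pert} with $Q=0$. If this fails, there are $y_k,\lambda_k$ with
  $n_{\lambda_k}(y_k)=1$, $(A^*+P^*-\lambda_k)y_k\to0$ and
  $\langle\lambda_k\rangle^qB^*y_k\to0$. The imbedding $H_q\hookrightarrow H_p$
  is compact, so we may assume that $y_k\to y$ in $H_p$. The estimate
  \eqref{eq:pert} for the unperturbed pair gives $1\leq c\|P^*y\|$, hence
  $y\neq0$. Now $n_{\lambda_k}(y_k)=1$ shows that $(\lambda_k)$ is bounded and
  that $(y_k)$ is bounded in $H_1$. Along a subsequence $\lambda_k\to\lambda$ and
  $y_k\to y$ weakly in $H_1$. Then $(A^*+P^*-\lambda)y=0$ and $B^*y=0$,
  a contradiction.
\end{proof}

\begin{example}
  Let $A$ be the Dirichlet Laplacian on a bounded smooth domain $G$ and let $B$ be
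  the multiplication by the indicator function of an open set $G_0\subset G$.
  Suppose that the wave equation is exactly controllable from $G_0$, see
  \cite{blr}. The Hautus inequality for the wave group \cite{miller}, applied to
  $(y,i\nu y)$ at the frequency $\nu\in\R$, gives
  \[(1+\nu^2)\|y\|^2\leq c\|(A+\nu^2)y\|^2+c\nu^2\|B^*y\|^2.\]
  Since $A$ is selfadjoint and negative, \eqref{eq:Hq} holds with $q=\frac12$.
  By Corollary~\ref{cor:compact}, for every bounded operator $P$ on $L^2(G)$ the
  equation $\partial_tx=\Delta x+Px+\mathbf 1_{G_0}u$ is null controllable in
  every time if and only if no eigenfunction of $\Delta+P^*$ vanishes on $G_0$.
  This covers integral operators with arbitrary $L^2$ kernels. Analytic kernels
  were treated in \cite{fclz}.
\end{example}

\section{The Riccati equation}\label{sec:ricc}

We first consider an arbitrary generator $A$ and bounded operators $B\in L(U,H)$,
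$C\in L(H,Y)$. For every bounded initial value $X(0)\geq0$ the Riccati
differential equation
\begin{equation}\label{eq:dre}
  X'=A^*X+XA-XBB^*X+C^*C
\end{equation}
has a unique strongly continuous selfadjoint weak solution, and
\begin{equation}\label{eq:value}
  \iprod{X(t)x_0}{x_0}=\min_u\Bigl(\iprod{X(0)x(t)}{x(t)}
  +\int_0^t\bigl(\|u\|^2+\|Cx\|^2\bigr)\,dt'\Bigr),
\end{equation}
see \cite[\S6.1]{curtain-zwart}. The known connection between \eqref{eq:dre} and
null controllability, compare \cite{daprato}, turns our results into the
following statement.

\begin{theo}
  Let $B$ and $C$ be bounded, suppose that \eqref{eq:H} and \eqref{eq:int} hold,
  and let $\tau>2\int_\R M\,d\sigma$. Then there is $K>0$ such that
  \begin{enumerate}
  \item[(a)] $X(t)\leq K$ for $t\geq\tau$ and all solutions of \eqref{eq:dre} with
    $X(0)\geq0$;
  \item[(b)] $X\leq K$ and $e^{\tau A^*}Xe^{\tau A}\geq-K$ for all bounded
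    selfadjoint weak solutions of \eqref{eq:care}.
  \end{enumerate}
  If $M$ is as in Theorem~\ref{theo:optimal} and \eqref{eq:int} fails, then there
  is a system satisfying \eqref{eq:H} for which (a) is false for all $\tau$ and
  $K$.
\end{theo}
\begin{proof}
  By Theorem~\ref{theo:main}, each $x_0$ is steered to $0$ in time $\tau$ by an
  input with $\|u\|_{L^2}\leq c\|x_0\|$. Then $-u$ steers $0$ to $e^{\tau A}x_0$.
  Along both trajectories $\int_0^\tau(\|u\|^2+\|Cx\|^2)\leq K\|x_0\|^2$ with $K$
  independent of $x_0$. Now (a) follows from \eqref{eq:value}. If $X$ solves
  \eqref{eq:care}, then along every trajectory
  \[\iprod{Xx(\tau)}{x(\tau)}-\iprod{Xx(0)}{x(0)}
    =\int_0^\tau\bigl(\|u+B^*Xx\|^2-\|u\|^2-\|Cx\|^2\bigr)\,dt,\]
  by differentiation for classical solutions and by density in general.
  Inserting the two trajectories gives (b).

  Conversely, suppose that (a) holds and take $X(0)=nI$. The minimisers in
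  \eqref{eq:value} for $t=\tau$ are bounded in $L^2$, and their final states tend
  to $0$ as $n\to\infty$. A weak limit steers $x_0$ to $0$. So (a) implies null
  controllability, and Theorem~\ref{theo:optimal} gives the last assertion.
\end{proof}

Finally we turn to the setting of \cite{wyss}. Let $\{H_s\ads\}$ be the scale
obtained by interchanging $A$ and $A^*$. Let $A$ be quasi-sectorial and
\[B\in L(U,H_{-r}),\qquad C\in L(H_s\ads,Y),\qquad r,s\geq0,\quad r+s<1.\]
Let $T_0$ be the Hamiltonian on $V_0=H_{-r}\times H_{-s}\ads$ with domain
$H_{1-r}\ads\times H_{1-s}$, and assume that $i\R\subset\varrho(T_0)$.
We use the following facts.
\begin{enumerate}
\item[(i)] $T_0$ is bisectorial and strictly dichotomous
  \cite[Theorem~5.5, Remark~5.6]{wyss}. On the spectral subspace $V_{0+}$ for the
  right half-plane, $-T_0$ generates an exponentially stable analytic semigroup
  \cite[Theorem~5.6]{winklmeier-wyss}.
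\item[(ii)] In the region from \eqref{eq:sect} we have
  $\|(A^*-\lambda)^{-1}\|_{H_{-s}\ads\to H_r}\leq c|\lambda|^{r+s-1}$
  \cite[Corollary~5.2]{wyss}. The contour integral for the semigroup then gives
  $\|e^{tA^*}\|_{H_{-s}\ads\to H_r}\leq ct^{-r-s}$ on bounded time intervals.
\item[(iii)] If the operators $B^*(A^*-\lambda)^{-1}$,
  $\lambda\in i\R\cap\varrho(A^*)$, have trivial common kernel in $H_{-s}\ads$,
  then $V_{0+}$ is the graph of a closed operator $X_{0+}$
  \cite[Proposition~6.3]{wyss}. If also $\max\{r,s\}<\frac12$, then its part $X_+$
  in $H$ is selfadjoint and nonpositive, and
  \[\mdef_+=\{x\in\mdef(X_{0+})\mid(x,X_{0+}x)\in\mdef(T_0)\}\]
  is a core for $X_+$ \cite[Lemma~7.5, Corollary~7.7]{wyss}.
\end{enumerate}

\begin{theo}
  In this setting let $(A,B)$ satisfy the assumptions of
  Theorem~\ref{theo:analytic} or Corollary~\ref{cor:analytic}. Then $V_{0+}$ is a
  graph, and for every $\tau>0$ there is $K>0$ such that
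  \begin{equation}\label{eq:Xplus}
    \|e^{\tau A^*}X_{0+}x\|^2\leq-K\iprod{x}{X_{0+}x},\qquad x\in\mdef_+.
  \end{equation}
  If $\max\{r,s\}<\frac12$, then $|X_+|^{1/2}e^{\tau A}\in L(H)$ for all $\tau>0$.
\end{theo}
\begin{proof}
  We know that \eqref{eq:obs} holds for every $\tau$. By density it extends to
  $y\in H_r$. Let $z$ belong to the common kernel in (iii). The identity theorem
  and the contour integral give $B^*e^{tA^*}z=0$ for $t>0$. By \eqref{eq:obs} we
  get $e^{tA^*}z=0$ for all $t>0$, and so $z=0$. Hence $V_{0+}$ is a graph.

  Let $(x_0,y_0)\in V_{0+}\cap\mdef(T_0)$ and let $(x(t),y(t))$ be its orbit under
  the semigroup from (i). The orbit is continuously differentiable in $V_0$,
  continuous and exponentially decaying in $\mdef(T_0)$, and
  \[x'=-Ax+BB^*y,\qquad y'=C^*Cx+A^*y.\]
  Since $\mdef(T_0)\subset H_s\ads\times H_r$, the product rule applies to
  $\iprod{x}{y}$, and the terms with $A$ and $A^*$ cancel. Integration yields
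  \[-\iprod{x_0}{y_0}=\int_0^\infty\bigl(\|B^*y\|^2+\|Cx\|^2\bigr)\,dt.\]
  On the other hand,
  \[B^*e^{tA^*}y_0=B^*y(t)-\int_0^tB^*e^{(t-t')A^*}C^*Cx(t')\,dt',\]
  and $\|B^*e^{tA^*}C^*\|$ is integrable over $(0,\tau)$ by (ii).
  Young's inequality gives
  $\int_0^\tau\|B^*e^{tA^*}y_0\|^2dt\leq-c\iprod{x_0}{y_0}$, and \eqref{eq:Xplus}
  follows from \eqref{eq:obs}.

  If $\max\{r,s\}<\frac12$, then \eqref{eq:Xplus} extends from the core to
  $\mdef(X_+)$. Let $z\in H$ and $x=E_ne^{\tau A}z$, where $E_n$ is the spectral
  projection of $X_+$ for $[-n,0]$. Then
  \[\bigl\||X_+|^{1/2}x\bigr\|^2=|\iprod{z}{e^{\tau A^*}X_+x}|
    \leq\sqrt K\,\|z\|\,\bigl\||X_+|^{1/2}x\bigr\|.\]
  Letting $n\to\infty$, we conclude that $e^{\tau A}z\in\mdef(|X_+|^{1/2})$ and
  $\||X_+|^{1/2}e^{\tau A}z\|\leq\sqrt K\|z\|$.
\end{proof}

\end{document}
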